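# Maximal negativity of hidden variable models for many parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every non-signalling correlation has a local hidden variable model if the weights are allowed to be negative. The least $\ell_1$ norm of these weights is the largest factor by which the correlation violates a Bell inequality. For $N$ parties with $m$ settings each, this norm is at most $(2m-1)^{N-1}$, while the known examples stay exponentially below that bound. Here we close the exponential gap. For every fixed $m$, quantum correlations reach $(2m-1)^{N-o(N)}$, using only CHSH measurements on polynomially many entangled pairs. With two settings this gives violations $3^{N-o(N)}$, compared with $2^{(N-1)/2}$ for the Mermin–Klyshko inequalities. For non-signalling correlations we determine the maximum within a factor $4N/3$ for all $N$ and $m$, and show that it is asymptotic to $(2m)^{N-1}/N$ when $m/N\to\infty$.

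## I. Introduction

Local measurements on entangled systems can produce correlations that no mixture of local deterministic strategies reproduces [1,2]. Such a description becomes possible, for exactly the non-signalling correlations, when the mixture is replaced by a quasi-probability [3–6]. The least $\ell_1$ norm $\nu$ of that quasi-probability is then a measure of non-locality [3,7]. By duality, it equals the largest violation ratio over all Bell inequalities [3,8].

Eliëns, Brito and Chaves [9] derived this representation with tensor networks and computed the minimal negativity $(\nu-1)/2$ by sparse recovery. Their representation theorem does not say how much negativity may be needed. They also asked which restrictions Born's rule places on the quasi-probability. We study both questions for many parties.

For two parties the largest violations have been investigated in depth [10–12]. For $N$ parties with $m$ settings and any number of outcomes, Loubenets [5] proved that quantum correlations satisfy $\nu\le(2m-1)^{N-1}$. Her later refinements involve the local dimension and leave this bound unchanged when the dimension is unrestricted [13].

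The known lower bounds are much smaller. The Mermin–Klyshko inequalities give $2^{(N-1)/2}$ for $m=2$, which is optimal for dichotomic full correlations [14,15]. GHZ states do better with more settings [16,17], and other states give violations that are unbounded in $m$ already for three parties [18,19]. Inequalities with non-negative coefficients, that is, winning probabilities of games, can never exceed the ratio $m^{N-1}$ (Sec. IV). We know of no earlier lower bound, quantum or non-signalling, that grows faster than $m^N$.

Here we show that the growth rate per party is exactly $2m-1$, for quantum as well as non-signalling correlations (Theorem 1). Thus Loubenets' bound is optimal up to a subexponential factor, and Born's rule does not restrict the growth rate of the negativity. The proof uses an explicit Bell inequality whose terms alternate in sign and almost cancel on every deterministic strategy. We then obtain much finer bounds for non-signalling correlations (Theorem 2). These also lower the general upper bound by a factor of order $\min(N,m)$.

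## II. Bell scenario as a signed mixture

Party $i\in[N]=\{1,\dots,N\}$ receives a setting $x_i\in[m]$, with $m\ge2$, and returns an outcome $a_i\in\{0,\dots,n-1\}$. A behavior $P(a|x)$ is non-signalling if, for every $i$, its sum over $a_i$ does not depend on $x_i$.

We call a pair $v=(i,s)$ a *measurement* of party $i$, and write $V=[N]\times[m]$. A *context* is a set $\sigma\subseteq V$, possibly empty, with at most one measurement of each party. A non-signalling behavior defines a distribution of outcomes on every context. Counting contexts gives
$$\sum_\sigma z^{|\sigma|}=(1+mz)^N. \tag{1}$$

An *assignment* $\lambda$ prescribes an outcome for each measurement, and defines a deterministic behavior $D_\lambda$. On the linear span of these behaviors consider the norm
$$\nu(P)=\min\Big\{\|q\|_1:\ P=\sum_\lambda q_\lambda D_\lambda\Big\}. \tag{2}$$
This is the optimum of the basis pursuit problem of Ref. [9]. Local behaviors have $\nu=1$. Every linear functional $B$ obeys
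$$|B(P)|\le\nu(P)\,\max_\lambda|B(D_\lambda)|. \tag{3}$$

Let $\nu_{\rm Q}(N,m)$ and $\nu_{\rm NS}(N,m)$ be the suprema of $\nu$ over quantum and over non-signalling behaviors, with any finite $n$. Clearly $\nu_{\rm Q}\le\nu_{\rm NS}$. We first prove the bound of Ref. [5] in a recursive form that covers all non-signalling behaviors.

**Lemma 1.** *For $N\ge2$ we have $\nu_{\rm NS}(N,m)\le(2m-1)\,\nu_{\rm NS}(N-1,m)$. Hence $\nu_{\rm NS}(N,m)\le(2m-1)^{N-1}$.*

*Proof:* Given $P$, let $P^{(s)}$ be the behavior in which party $N$ always performs measurement $s$, reports the result if $x_N=s$, and reports $0$ otherwise. In $P^{(0)}$ that party always reports $0$. On an input with $x_N=s$, the behavior $P^{(s)}$ agrees with $P$, and each of the other $m-1$ behaviors $P^{(s')}$ agrees with $P^{(0)}$. Therefore
$$P=\sum_{s=1}^mP^{(s)}-(m-1)P^{(0)}. \tag{4}$$
Conditioning on the result of party $N$ writes each behavior on the right as a mixture of products of an $(N-1)$-party non-signalling behavior with a deterministic one. The triangle inequality gives the recursion. Finally, every one-party behavior is local. ∎

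Equation (4) suggests how to look for a matching lower bound. Suppose each outcome could be declared correct or incorrect, and an assignment could be correct on only $g_i\in\{0,1\}$ measurements of party $i$. The sum of $(-2)^{|\sigma|}$ over entirely correct contexts would be $\prod_i(1-2g_i)=\pm1$. A behavior that is always correct would instead give $(1-2m)^N$. In a Bell experiment, however, outcomes can only be checked against each other. The next section shows that most of the cancellation survives this limitation.

## III. The conflict graph

Our checks are repeated CHSH tests [20]. Recall that a CHSH round with input bits $y,y'$ is won when the two output bits have parity $yy'$.

**Lemma 2.** *Let $\ell=\lceil\log_2m\rceil$ and let $r$ be a positive integer. There are a quantum behavior $P$, in which any two parties share $r\ell^2$ EPR pairs, and a test on the outcomes of each pair of measurements of different parties, such that:*

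*(a) Under $P$, each test fails with probability at most $\ell^2e^{-r/50}$.*

*(b) Let $u\ne u'$ be measurements of one party and $v\neq v'$ measurements of another. Every assignment fails at least one of the four tests $uv$, $uv'$, $u'v$, $u'v'$.*

*Proof:* Label the settings by distinct strings of $\ell$ bits. For parties $i<j$, divide their pairs into batches of size $r$, indexed by $(\alpha,\beta)\in[\ell]^2$. On each pair in batch $(\alpha,\beta)$ they play the optimal CHSH strategy, with bit $\alpha$ of $x_i$ and bit $\beta$ of $x_j$ as inputs. The outcome of a party is the list of all its output bits. The test is passed if more than $3r/4$ rounds are won in each batch of the two parties.

The rounds are won independently with probability $\cos^2(\pi/8)>3/4+1/10$. By Hoeffding's inequality [21], a batch fails with probability at most $e^{-r/50}$. This gives (a).

For (b), choose a position $\alpha$ at which the labels of $u,u'$ differ and a position $\beta$ at which those of $v,v'$ differ. In batch $(\alpha,\beta)$ the four tests use all four CHSH inputs. An assignment wins at most three of these in each round, so one of the tests has at most $3r/4$ wins. ∎

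Two measurements *conflict* if their outcomes fail the test. Each assignment thus defines a conflict graph on $V$, and (b) is the only property of this graph that we use.

A first attempt is to sum $(-2)^{|\sigma|}$ over the contexts without conflicts. This sum is too sensitive to isolated conflicts. For example, take $N$ even, select one measurement per party, and let their conflicts form a perfect matching. Let every other measurement conflict with all measurements of the other parties. Then (b) holds, but the selected measurements contribute $(-3)^{N/2}$.

We therefore penalize conflicts gradually. Fix $0<p_0<1$, put $\theta=1/\ln(1/p_0)$, and define
$$w(d)=\theta\int_{p_0}^1(1-p)^d\,\frac{dp}{p}. \tag{5}$$
To interpret this, draw a rate $p$ with density $\theta/p$ on $[p_0,1]$, and then *mark* each party independently with probability $p$. The number $w(d)$ is the probability that $d$ given parties are all unmarked. In particular $w(0)=1$ and $0\le w\le1$.

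Sampling at a random scale is familiar from the isolation argument of Valiant and Vazirani [22]. We use it to make a small but non-zero number of marks unlikely in any given set of parties.

For $u\in\sigma$, let $d_\sigma(u)$ count the measurements in $\sigma$ that conflict with $u$ and belong to a party with a larger index. Our Bell functional is
$$B(P)=\sum_\sigma(-2)^{|\sigma|}\langle W_\sigma\rangle_P,\qquad W_\sigma=\prod_{u\in\sigma}w\big(d_\sigma(u)\big). \tag{6}$$
The weight $W_\sigma$ depends only on the outcomes in $\sigma$, so $B$ is linear in $P$.

**Lemma 3.** *For every $0<b<1$, every integer $M\ge1$ and every assignment $\lambda$,*
$$|B(D_\lambda)|\le\Lambda^N(1-b)^{-Nm}(2m+1)^M, \tag{7}$$
*where*
$$\Lambda=1+2\theta\ln(1/b)+2m\,e^{-p_0bM/2}.$$

*Proof:* Fix $\lambda$. For $A\subseteq V$ put
$$Z(A)=\sum_{\sigma\subseteq A}(-2)^{|\sigma|}W_\sigma ,$$
with the sum restricted to contexts, so that $B(D_\lambda)=Z(V)$. Let $\rho(A)$ be the number of parties with at least two measurements in $A$. We prove by induction on $j$ that
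$$|Z(A)|\le\Phi_j(A):=\Lambda^j(1-b)^{-|A|}(2m+1)^{\min(\rho(A),M)} \tag{8}$$
whenever $A$ contains only measurements of the last $j$ parties. For $j=0$ both sides equal $1$, and the case $j=N$ implies the lemma.

For the induction step write $A=U\cup A'$, where $U$ belongs to party $N-j+1$ and $A'$ to the later parties. Mark parties as described after Eq. (5). For $u\in U$, let $K_u$ consist of the measurements in $A'$ that conflict with $u$ and belong to marked parties.

The members of a context $\tau\subseteq A'$ belong to distinct parties, and adding $u$ does not change their values of $d$. Hence
$$W_{\tau\cup\{u\}}=\Pr[\tau\cap K_u=\emptyset]\;W_\tau .$$
Summing over contexts gives
$$Z(A)=Z(A')-2\sum_{u\in U}\mathbb E\,Z(A'\setminus K_u). \tag{9}$$

Let $c_u$ be the number of parties that have a measurement in $A'$ conflicting with $u$, and let $k_u$ be the number of these parties that are marked. Then $|K_u|\ge k_u$, and $K_u$ is empty when $k_u=0$. Write $\Phi=\Phi_{j-1}(A')$. Deleting measurements cannot increase $\rho$, so the induction hypothesis gives
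$$|Z(A'\setminus K_u)|\le(1-b)^{k_u}\Phi. \tag{10}$$

We draw two estimates from Eq. (10). For $1\le k\le c_u$, the beta integral yields
$$\Pr[k_u=k]\le\theta\binom{c_u}{k}\int_0^1p^{k-1}(1-p)^{c_u-k}\,dp=\frac{\theta}{k}.$$
Separating the event $k_u=0$ and using $\sum_{k\geq1}(1-b)^k/k=\ln(1/b)$, we find
$$\begin{aligned}\big|Z(A')-2\,\mathbb E\,Z(A'\setminus K_u)\big|&\le\Big(\big|1-2\Pr[k_u=0]\big|+2\theta\ln\tfrac1b\Big)\Phi\\&\le\Big(1+2\theta\ln\tfrac1b\Big)\Phi .\end{aligned} \tag{11}$$
Also, $k_u$ is binomial once $p$ is given, and $p\ge p_0$. Thus
$$\big|\mathbb E\,Z(A'\setminus K_u)\big|\le\mathbb E\big[(1-pb)^{c_u}\big]\,\Phi\le e^{-p_0bc_u}\,\Phi. \tag{12}$$

There are three cases.

1. If $|U|\le1$, Eqs. (9) and (11) give $|Z(A)|\le\Lambda\Phi\le\Phi_j(A)$.

2. Suppose $|U|\ge2$ and $\rho(A')\ge M$. Take distinct $u,u'\in U$. By Lemma 2(b), every party with at least two measurements in $A'$ is counted in $c_u$ or in $c_{u'}$. Hence $c_u+c_{u'}\ge M$. In Eq. (9), apply Eq. (11) to an element of $U$ with the smallest $c_u$. Every other element has $c_u\ge M/2$, and to these we apply Eq. (12). Again $|Z(A)|\le\Lambda\Phi\le\Phi_j(A)$.

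3. Suppose $|U|\ge2$ and $\rho(A')<M$. Equations (9) and (10) give $|Z(A)|\le(2m+1)\Phi$. This is at most $\Phi_j(A)$, because $\min(\rho(A),M)=\rho(A')+1$.

This proves Eq. (8). ∎

## IV. Reaching the maximal growth rate with Born's rule

We can now compare the quantum and classical values of Eq. (6).

**Theorem 1.** *There is an absolute constant $N_0$ such that, for $N\ge N_0$ and $2\le m\le N^{1/4}$,*
$$\nu_{\rm Q}(N,m)\ge(2m-1)^N\exp\!\Big(-\frac{9N\ln(m\ln N)}{\ln N}\Big). \tag{13}$$
*This violation is obtained with $O(N^2\log^2m)$ qubits and output bits per party. In particular, for every fixed $m\ge2$,*
$$\lim_{N\to\infty}\nu_{\rm Q}(N,m)^{1/N}=\lim_{N\to\infty}\nu_{\rm NS}(N,m)^{1/N}=2m-1. \tag{14}$$

*Proof:* Take the behavior $P$ of Lemma 2 with $r=\lceil50(N+2\ln(N\ell))\rceil$. Each party holds $(N-1)r\ell^2$ qubits and outputs as many bits. In any context, the probability of at least one conflict is at most
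$$\binom N2\ell^2e^{-r/50}\le\tfrac12e^{-N}.$$
We have $0\le W_\sigma\le1$, and $W_\sigma=1$ in the absence of conflicts. By Eq. (1),
$$\big|B(P)-(1-2m)^N\big|\le\tfrac12e^{-N}(2m+1)^N\le\tfrac12(2m-1)^N,$$
since $(2m+1)/(2m-1)\le5/3<e$. Equation (3) and Lemma 3 now give
$$\nu(P)\ge\frac{(2m-1)^N}{2\,\Lambda^N(1-b)^{-Nm}(2m+1)^M}. \tag{15}$$

Choose
$$p_0=N^{-1/4},\qquad b=\frac1{m\ln N},\qquad M=\lceil N^{3/4}\rceil .$$
Then $\theta=4/\ln N$ and $p_0bM\ge N^{1/4}/\ln N$. For large $N$, uniformly in $2\le m\le N^{1/4}$, we have $2me^{-p_0bM/2}\le1/\ln N$ and $b\le1/2$, and
$$\ln\Lambda\le\frac{8\ln(m\ln N)+1}{\ln N},\qquad -m\ln(1-b)\le\frac2{\ln N},\qquad \ln\!\big[2(2m+1)^M\big]\le\frac N{\ln N}.$$
The logarithm of the denominator in Eq. (15) is therefore at most $N[8\ln(m\ln N)+4]/\ln N$. This proves Eq. (13) for large $N$. Together with Lemma 1 it proves Eq. (14). ∎

The same bounds show that $\nu_{\rm Q}(N,m)^{1/N}/(2m-1)\to1$ whenever $m=N^{o(1)}$. In terms of sparse recovery, the theorem says that minimizing the $\ell_1$ norm cannot improve the worst-case growth rate of the closed formula (4), even on quantum data.

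The alternating signs are essential. Given any non-signalling $P$, let the parties use shared randomness to guess the first $N-1$ settings uniformly and to sample the corresponding outcomes. The first $N-1$ parties report these outcomes, and the last party answers with its conditional distribution. The resulting local behavior is entrywise at least $m^{1-N}P$. No functional with non-negative coefficients can therefore have a violation ratio above $m^{N-1}$. For fixed $m$, Eq. (6) exceeds this limit by the exponential factor $(2-1/m)^{N-o(N)}$.

The theorem also has a meaning in terms of noise. If $L$ and $\eta P+(1-\eta)L$ are both local, with $0<\eta\le1$, then $\nu(P)\le2/\eta-1$. Our behavior thus stays non-local under admixture of any local noise, down to a visibility $(2m-1)^{-N+o(N)}$.

## V. Sharp bounds for non-signalling correlations

For non-signalling behaviors the subexponential loss can be removed almost entirely.

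**Theorem 2.** *For all $N\ge1$ and $m\ge2$,*
$$\nu_{\rm NS}(N,m)\ge\frac{(2m-1)^N}{2Nm}. \tag{16}$$
*If $m>N$, then also*
$$\nu_{\rm NS}(N,m)\le\frac{(2m+2)^N}{2N(m-N)}. \tag{17}$$
*In particular, $\nu_{\rm NS}(N,m)\sim(2m)^{N-1}/N$ as $m/N\to\infty$.*

Equation (16) is within a factor $4N/3$ of Lemma 1. The ratio of the right-hand sides of Eqs. (17) and (16) is
$$\frac m{m-N}\Big(1+\frac3{2m-1}\Big)^N.$$
It tends to $1$ as $m/N\to\infty$, and is at most $2e$ for $m\ge2N$. Applying Eq. (17) to $k=\min(N,\lfloor m/2\rfloor)$ parties and Lemma 1 to the others gives, for all $N$ and $m$,
$$\nu_{\rm Q}\le\nu_{\rm NS}\le\frac{2e}{k}(2m-1)^{N-1}\le\frac{17\,(2m-1)^{N-1}}{\min(N,m)}. \tag{18}$$

For the lower bound we arrange that the tests passed by an assignment almost always form a *chordal* graph, meaning that every cycle of length at least four has a chord. The vertices of a chordal graph can be ordered so that the earlier neighbours of each vertex $v$, say $d(v)$ of them, form a clique [23]. Grouping non-empty cliques by their last vertex gives
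$$\sum_{\text{cliques }\sigma}(-2)^{|\sigma|}=1-2\sum_v(-1)^{d(v)}. \tag{19}$$
The first vertex has $d(v)=0$. For a graph on $V$, this sum therefore has modulus at most $2Nm-1$.

Finite structures without short chordless cycles have been constructed by Januszkiewicz and Świątkowski [24] and by Otto [25]. We need only a weaker property, which we prove directly. The tool is iterated mod 2 covers, of the kind used by Auinger and Steinberg [26] for the Ribes–Zalesskii theorem.

Let $X_0$ be the graph on $[m]^N$ that joins inputs differing in exactly one setting. Given a finite graph $X_t$ with edge set $E_t$, the vertices of $X_{t+1}$ are the pairs $(\xi,z)$, with $\xi$ a vertex of $X_t$ and $z\in\mathbb Z_2^{E_t}$. For each edge $f=\{\xi,\xi'\}$ and each $z$, join $(\xi,z)$ to $(\xi',z+\mathbf 1_f)$. The projection $(\xi,z)\mapsto\xi$ has two immediate properties:

- The edges above a given edge form a perfect matching between the fibres of its endpoints.
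- A closed walk in $X_{t+1}$ projects to a walk that uses each edge of $X_t$ an even number of times.

Each vertex of $X_t$ lies above an input $x$. A *region* of level $t$ for the measurement $(i,s)$ is a connected component of the subgraph induced by the vertices with $x_i=s$. A region of level $t+1$ projects into a unique region of level $t$ for the same measurement.

Fix a height $H$, and suppose a region $C_v^H$ of level $H$ is chosen for each $v\in V$. By projection it determines regions $C_v^t$ for all $t\le H$. Let $G_t$ be the graph on $V$ in which distinct $u,v$ are adjacent when $C_u^t$ and $C_v^t$ share a vertex. Then $G_{t+1}\subseteq G_t$, and two measurements of the same party are never adjacent.

**Lemma 4.** *Every cycle of length at least four in $G_{t+1}$ has a chord in $G_t$.*

*Proof:* Let the cycle be $v_1\dots v_k$, and abbreviate $C_j=C_{v_j}^t$. Consecutive regions of level $t+1$ meet, so $X_{t+1}$ has a closed walk in $k$ pieces, with piece $j$ inside $C_{v_j}^{t+1}$. Let $\gamma_j$ be the projection of piece $j$. The walk $\gamma_1$ runs from some $\xi\in C_k\cap C_1$ to some $\xi'\in C_1\cap C_2$. If $\xi=\xi'$, then $v_2v_k$ is a chord.

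Otherwise, consider the edges used an odd number of times by $\gamma_1$. In the graph they form, $\xi$ and $\xi'$ are the only vertices of odd degree, so it contains a path from $\xi$ to $\xi'$. Each edge of this path lies in $C_1$. The whole projected walk uses it an even number of times, so it also lies in some $C_j$ with $j\ne1$.

If $3\le j\le k-1$ for some edge, then $v_1v_j$ is a chord. If not, each edge of the path lies in $C_k$ or in $C_2$. The path starts in $C_k$ and ends in $C_2$, so these two regions meet, and $v_2v_k$ is a chord. ∎

*Proof of Eq. (16):* On input $x$, choose uniformly a vertex of $X_H$ above $x$. Party $i$ outputs the region for $(i,x_i)$ that contains this vertex. To have a common alphabet, number the regions of each measurement and let unused labels stand for a fixed one of them.

This behavior $P$ is non-signalling. Indeed, if $x$ and $x'$ differ only at party $j$, the edges above $\{x,x'\}$ match the two fibres. Matched vertices give the same output to every party other than $j$.

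Whether a context is a clique of $G_t$ depends only on its own outcomes. Hence
$$B'(P)=\frac1H\sum_{t=0}^{H-1}\sum_\sigma(-2)^{|\sigma|}\,\Pr\nolimits_P[\sigma\text{ is a clique of }G_t]$$
defines a Bell functional. Under our behavior all the output regions have a common vertex, so $B'(P)=(1-2m)^N$.

For an assignment, the chain $G_0\supseteq\dots\supseteq G_H$ has at most $(Nm)^2$ strict inclusions. Whenever $G_{t+1}=G_t$, Lemma 4 shows that $G_t$ is chordal. All its cliques are contexts, so Eq. (19) bounds the term with index $t$. Each remaining term has modulus at most $(2m+1)^N$, by Eq. (1). Thus
$$|B'(D_\lambda)|\le2Nm-1+\frac{(Nm)^2(2m+1)^N}{H}.$$
Take $H=(Nm)^2(2m+1)^N$ and apply Eq. (3). ∎

In Lemma 1, a single party answers all its settings by conditional sampling, at no cost in norm. For the upper bound we let every party play that role at once, on disjoint sets of measurements.

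*Proof of Eq. (17):* Let $P$ be non-signalling. For $S,I\subseteq[N]$ define
$$P_S(a|x)=P(a_S|x_S)\prod_{j\notin S}P(a_j|x_j),\qquad\Delta_I=\sum_{S\subseteq I}(-1)^{|I\setminus S|}P_S .$$
Möbius inversion gives $P=\sum_I\Delta_I$. The term $\Delta_\emptyset$ is a local behavior, and $\Delta_I=0$ when $|I|=1$.

Fix $I$ with $|I|=k\ge2$. For each $j\in I$ choose an injection $h_j:I\setminus\{j\}\to[m]$. We say that party $j$ *reserves* the setting $h_j(i)$ for party $i$, and we call its other $m-k+1$ settings *free*. Block $i$ consists of the free measurements of party $i$ and the $k-1$ measurements reserved for $i$. These blocks partition $I\times[m]$.

For $T\subseteq I\setminus\{i\}$, define a distribution $\mu_{i,T}$ of outcomes on block $i$ as follows.

1. Sample the reserved measurements of the parties in $T$ jointly from $P$.
2. Sample each free measurement of party $i$ independently from $P$ conditioned on these outcomes.
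3. Sample the remaining reserved measurements independently from their one-party marginals.

On a context inside the block, $\mu_{i,T}$ gives the marginal of $P$ on the parties from $T\cup\{i\}$, times one-party marginals for the others.

Give $T$ the sign $(-1)^{k-1-|T|}$, and let $\mu_i^\pm$ be the average of $\mu_{i,T}$ over the $2^{k-2}$ sets of sign $\pm$. Suppose a context in the block omits the reserved measurement of some party $j$. Adding $j$ to $T$ or removing it then changes the sign but not the marginal. So $\mu_i^+$ and $\mu_i^-$ agree on that context.

Let $L^\pm$ be the local behavior obtained by sampling the blocks independently from $\mu_i^\pm$, with the same sign in every block. The parties outside $I$ answer independently from their marginals. Say that $x$ *selects* $i$ if $x_j=h_j(i)$ for all $j\in I\setminus\{i\}$. We claim that, on input $x$,
$$L^+-L^-=2^{2-k}\sum_{i\in I}\mathbf 1[x\text{ selects }i]\,\Big(\mathbf 1[x_i\text{ is free}]\,\Delta_I+\Delta_{I\setminus\{i\}}\Big). \tag{20}$$

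If no party is selected, the two signs agree on every block and both sides vanish. Suppose exactly one party $i$ is selected. If $x_i$ is free, all the measurements made by the parties in $I$ lie in block $i$. The difference is then
$$2^{2-k}\sum_T(-1)^{k-1-|T|}P_{T\cup\{i\}}=2^{2-k}\big(\Delta_I+\Delta_{I\setminus\{i\}}\big).$$
If $x_i$ is reserved, party $i$ answers independently from its marginal, and the difference is
$$2^{2-k}\sum_T(-1)^{k-1-|T|}P_T=2^{2-k}\Delta_{I\setminus\{i\}}.$$
Finally, since the $h_j$ are injective, two parties can be selected only when $k=2$. In that case both answer independently from their marginals, and both sides vanish. This proves Eq. (20).

Now average over independent uniform injections $h_j$. Any $x$ selects $i$ with probability $m^{1-k}$. Independently, $x_i$ is free with probability $(m-k+1)/m$. Since $\nu(L^+-L^-)\le2$,
$$\nu\Big(\frac{k(m-k+1)}m\,\Delta_I+\sum_{i\in I}\Delta_{I\setminus\{i\}}\Big)\le(2m)^{k-1}.$$
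The numbers $y_k=\max_{|I|=k}\nu(\Delta_I)$ therefore satisfy $y_1=0$ and
$$y_k\le\frac m{m-N+1}\Big(\frac{(2m)^{k-1}}k+y_{k-1}\Big). \tag{21}$$

Put $\kappa=m/(m-N)$. By induction, $y_k\le\kappa(2m)^{k-1}/k$. Indeed, the bound for $k-1$ and $k/(k-1)\le2$ give $y_{k-1}\le(\kappa/m)(2m)^{k-1}/k$. The step then follows from Eq. (21) and the identity $\frac m{m-N+1}(1+\kappa/m)=\kappa$.

We sum over $I$, and absorb the contribution $\nu(\Delta_\emptyset)=1$ in the term $k=1$. Using $N\le k(N-k+1)\le k\,2^{N-k}$, we obtain
$$\nu(P)\le\kappa\sum_{k=1}^N\binom Nk\frac{(2m)^{k-1}}k\le\frac\kappa{2mN}\sum_{k=1}^N\binom Nk(2m)^k2^{N-k}\le\frac{(2m+2)^N}{2N(m-N)}.\qquad∎$$

## VI. Conclusions

We have determined how fast the negativity required by a hidden variable model can grow with the number of parties. The rate is $2m-1$ per party, and pairwise entanglement with CHSH measurements already attains it. For this quantity, the answer to the question of Ref. [9] is that Born's rule imposes nothing beyond no-signalling. For non-signalling correlations we have also found the maximum within a constant factor when $m\ge2N$, and its leading constant when $m\gg N$.

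These are worst-case results, and they do not speed up the computation of $\nu$ for a given behavior. The convergence in Theorem 1 is slow, so the theorem does not provide a better test for a few parties. The behavior behind Eq. (16) has a finite but enormous number of outcomes.

Several questions remain. Can quantum correlations come within a polynomial factor of $(2m-1)^N$, or does Born's rule enforce a superpolynomial loss? For two settings, where does $\nu_{\rm NS}$ lie between $3^N/(4N)$ and $3^{N-1}$? How few qubits per party suffice to reach the maximal rate?

## References

[1] J. S. Bell, Physics **1**, 195 (1964).

[2] N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani and S. Wehner, Rev. Mod. Phys. **86**, 419 (2014).

[3] J. Degorre, M. Kaplan, S. Laplante and J. Roland, *The communication complexity of non-signaling distributions*, arXiv:0804.4859.

[4] S. Abramsky and A. Brandenburger, New J. Phys. **13**, 113036 (2011).

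[5] E. R. Loubenets, J. Math. Phys. **53**, 022201 (2012); see also arXiv:1108.0263 and arXiv:1109.0225.

[6] S. W. Al-Safi and A. J. Short, Phys. Rev. Lett. **111**, 170403 (2013).

[7] G. Oas, J. Acacio de Barros and C. Carvalhaes, *Exploring non-signalling polytopes with negative probability*, arXiv:1404.3831.

[8] E. R. Loubenets, *Bell's nonlocality in a general nonsignaling case: quantitatively and conceptually*, arXiv:1612.06064.

[9] I. S. Eliëns, S. G. A. Brito and R. Chaves, *Bell non-locality using tensor networks and sparse recovery*, arXiv:2001.11455.

[10] M. Junge and C. Palazuelos, *Large violation of Bell inequalities with low entanglement*, arXiv:1007.3043.

[11] C. Palazuelos and T. Vidick, *Survey on nonlocal games and operator space theory*, arXiv:1512.00419.

[12] A. Amr, C. Palazuelos and I. Villanueva, *Optimal non-signalling violations via tensor norms*, arXiv:1904.02071.

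[13] E. R. Loubenets, *On the existence of a local quasi hidden variable (LqHV) model for each N-qudit state and the maximal quantum violation of Bell inequalities*, arXiv:1602.04645.

[14] N. D. Mermin, Phys. Rev. Lett. **65**, 1838 (1990).

[15] R. F. Werner and M. M. Wolf, Phys. Rev. A **64**, 032112 (2001).

[16] M. Żukowski, Phys. Lett. A **177**, 290 (1993).

[17] J. Cai *et al.*, *Generalized Mermin inequalities for benchmarking large-scale GHZ states*, arXiv:2607.23574.

[18] D. Pérez-García, M. M. Wolf, C. Palazuelos, I. Villanueva and M. Junge, *Unbounded violation of tripartite Bell inequalities*, arXiv:quant-ph/0702189.

[19] J. Briët and T. Vidick, *Explicit lower and upper bounds on the entangled value of multiplayer XOR games*, arXiv:1108.5647.

[20] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[21] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

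[22] L. G. Valiant and V. V. Vazirani, Theor. Comput. Sci. **47**, 85 (1986).

[23] D. R. Fulkerson and O. A. Gross, Pacific J. Math. **15**, 835 (1965).

[24] T. Januszkiewicz and J. Świątkowski, *Simplicial nonpositive curvature*, Publ. Math. IHÉS **104**, 1 (2006).

[25] M. Otto, *Highly acyclic groups, hypergraph covers, and the guarded fragment*, J. ACM **59**, 5 (2012); *Acyclicity in finite groups and groupoids*, arXiv:1806.08664.

[26] K. Auinger and B. Steinberg, *A constructive version of the Ribes–Zalesskiĭ product theorem*, Math. Z. **250**, 287 (2005).
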